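\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Rd{{\mathbb R}^N}
\def\cL{\mathcal L}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Sign-changing solutions with absorption]{Large time behavior of sign-changing solutions to the heat equation with absorption on sectors and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t-\Delta u+|u|^\alpha u=0$, $\alpha>0$, with Dirichlet conditions on a cone. On the sector $\{x_1,\dots,x_m>0\}$, Mouajria, Tayachi and Weissler showed that a class of nonnegative, slowly decaying initial values leads to one self-similar profile. We prove that no condition on the sign or size of the initial value is needed, beyond $|x|^{2/\alpha}u_0(x)\to+\infty$ in the interior directions of the cone. This holds on every convex cone, including $\Rd$, and on every $C^1$ cone. It rests on a uniqueness theorem for solutions of arbitrary sign with infinite initial value.

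On sectors we also find the exact space-time region in which the self-similar approximation is valid, and a rate of convergence. On $\Rd$, antisymmetry of the initial value can be dropped when $m=1$, but not when $m=N\ge3$ and $\alpha$ is small.
\end{abstract}

\subjclass[2020]{35K58, 35B40, 35C06, 35B53}
\keywords{Heat equation, absorption, sign-changing solutions, cones, self-similarity, initial blow-up}
\maketitle

\section{Introduction}

This article concerns the behavior as $t\to\infty$ of solutions of
\begin{equation}\label{eq}
u_t-\Delta u+|u|^\alpha u=0,\qquad \alpha>0,
\end{equation}
on an open cone $\Omega\subset\Rd$, with Dirichlet boundary conditions, when the initial value $u_0$ decays more slowly than $|x|^{-2/\alpha}$. The results known to us in this regime require $u_0\ge0$ in $\Omega$. Our aim is to remove that requirement.

Set $\zeta(t)=(\alpha t)^{-1/\alpha}$. Gmira and V\'eron \cite{GV} proved on $\Rd$ that if $u_0\ge0$ and $|x|^{2/\alpha}u_0(x)\to\infty$, then $u/\zeta\to1$ on the sets $|x|\le R\sqrt t$. See \cite{KP,H} for more on nonnegative solutions. Mouajria, Tayachi and Weissler \cite{MTW} treated the sectors
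\[
\Omega_m=\{x\in\Rd;\ x_1>0,\dots,x_m>0\},\qquad 1\le m\le N,
\]
with initial values bounded by a multiple of
\[
\psi_0(x)=x_1\cdots x_m|x|^{-\gamma-2m},\qquad 0<\gamma<N.
\]
Their results for $\alpha\ge2/(\gamma+m)$ allow either sign. For $\alpha<2/(\gamma+m)$ they assume that
\begin{equation}\label{old}
0\le u_0\le C\psi_0\ \text{ in }\Omega_m,\qquad u_0\ge c\psi_0\ \text{ for }|x|\ge R_0,
\end{equation}
and prove \cite[Theorem 1.11]{MTW} that
\begin{equation}\label{conv}
\lim_{t\to\infty}t^{1/\alpha}u(t,y\sqrt t)=g(y)\quad\text{uniformly on compact subsets of }\overline\Omega,
\end{equation}
where $\Omega=\Omega_m$ and the profile $g$ does not depend on $u_0$. This is the theorem we improve.

Positivity is more than a convenience in these results. If $\alpha<2/N$, there are solutions on $\Rd$ of size $t^{-1/\alpha}$ which vanish initially away from the origin \cite{BPT}. The same happens on half-spaces and cones for small $\alpha$; see \cite{MV2} and the recent work \cite{AJ}. A compactly supported negative part of $u_0$ is then of the same order as the expected limit, and cannot be treated as a perturbation. The sign-changing theory of \cite{CDEW} is centered on initial values which are $O(|x|^{-2/\alpha})$ at infinity, and exhibits nonuniqueness when $\alpha<2/N$.

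Some terminology is needed for the statements. For an open set $\Omega$ we put $d_\Omega(x)=\dist(x,\Rd\setminus\Omega)\in[0,\infty]$, and we write $\Omega_j\to\Omega$ if $d_{\Omega_j}\to d_\Omega$ pointwise. We say that $\Omega$ has \emph{thick complement} if, for some $\nu>0$,
\[
|B(a,r)\setminus\Omega|\ge\nu|B(a,r)|\qquad\text{for all }a\in\partial\Omega,\ r>0 .
\]

\begin{definition}
A \emph{solution on $\Omega$} is a function $u\in C((0,\infty)\times\Rd)$ which vanishes for $x\notin\Omega$ and solves \eqref{eq} classically in $(0,\infty)\times\Omega$. It has \emph{initial value $u_0$} on an open set $O\subset\Omega$ if $u(t)\to u_0$ in $L^1_{\rm loc}(O)$ as $t\to0$.
\end{definition}

This includes all the solutions on $\Omega_m$ constructed in \cite{MTW}. If $\Omega$ has thick complement, there is a largest solution $V$ on $\Omega$ (Proposition~\ref{max}). If $\Omega$ is also a cone, then $V$ is invariant under the dilations $\Gamma_\lambda u(t,x)=\lambda^{2/\alpha}u(\lambda^2t,\lambda x)$, so that
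\[
V(t,x)=t^{-1/\alpha}g(x/\sqrt t).
\]
On $\Omega_m$ this $g$ is the profile of \cite{MTW}, and on $\Rd$ it is the constant $\alpha^{-1/\alpha}$.

Our hypothesis on $u_0$ will only concern the directions of a dense subcone $D$.

\begin{definition}\label{adm}
A pair $(\Omega,D)$ of open cones is \emph{admissible} if it belongs to a family $\mathcal F$ of such pairs, every member $(\Omega,D)$ of which satisfies:
\begin{enumerate}
\item[(i)] $\Omega$ has thick complement and $D$ is a dense subset of $\Omega$;
\item[(ii)] for each $a\in\overline\Omega$ there are $r_j\to0$ and $(\Omega_a,D_a)\in\mathcal F$ such that $(\Omega-a)/r_j\to\Omega_a$ and $(D-a)/r_j\to D_a$.
\end{enumerate}
\end{definition}

For example, $(\Omega,\Omega\setminus F)$ is admissible if $\Omega$ is any open convex cone, or the cone over a $C^1$ domain of the sphere with nonempty boundary, and $F$ is a finite, possibly empty, union of proper linear subspaces. This is checked in the appendix. Our main result is the following.

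\begin{theorem}\label{main}
Let $\alpha>0$ and let $(\Omega,D)$ be admissible, with $0\notin D$. Let $u$ be a solution on $\Omega$ with initial value $u_0$ on $D\cap\{|x|>R_0\}$, for some $R_0>0$.
\begin{enumerate}
\item[(i)] The convergence \eqref{conv} holds provided that
\begin{equation}\label{hyp}
\lim_{\lambda\to\infty}\ \essinf_{x\in\mathcal K}\ \lambda^{2/\alpha}u_0(\lambda x)=+\infty\quad\text{for every compact }\mathcal K\subset D .
\end{equation}
\item[(ii)] It fails if $u_0(x)\le M|x|^{-2/\alpha}$ for all large $x$ in some nonempty open subcone of $D$, for some $M$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha<2/(\gamma+m)$, condition \eqref{old} implies \eqref{hyp} with $D=\Omega_m$. Condition \eqref{hyp} contains no upper bound. It allows $u_0$ to be arbitrarily negative or singular on a bounded set, and also on any layer of width $o(|x|)$ along $\partial\Omega$ or $F$. For $\Omega=\Rd$ we obtain the theorem of Gmira and V\'eron for solutions of arbitrary sign. In that case, if $\alpha\ge2/N$, a compactly supported negative part can be handled by the removable singularity theorem of \cite{BF}. For $\alpha<2/N$ the result appears to be new even for smooth bounded $u_0$.
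\end{remark}

Theorem~\ref{main} is deduced in Section~\ref{s:cones} from a uniqueness theorem.

\begin{theorem}\label{liou}
Let $\alpha>0$ and let $(\Omega,D)$ be admissible. If $U$ is a solution on $\Omega$ such that $U(t)\to+\infty$ as $t\to0$, uniformly on compact subsets of $D$, then $U=V$.
\end{theorem}

The closest earlier results are those of Al Sayed and V\'eron \cite{AV}, who prove uniqueness of the \emph{positive} solution with initial blow-up in domains with compact boundary, and the theory of initial traces of positive solutions of Marcus and V\'eron \cite{MV1}. The point of Theorem~\ref{liou} is that no negative singularity can survive at the vertex, on $\partial\Omega$ or on $F$.

In Section~\ref{s:sectors} we return to $\Omega_m$, where we go beyond the region $|x|\le R\sqrt t$ and estimate the relative error up to the boundary. Set
\[
\Lambda(t,x)=t^{1/\alpha}\,(|x|+\sqrt t)^{-\gamma-2m}\prod_{i=1}^m(x_i+\sqrt t).
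\]

\begin{theorem}\label{sector}
Let $1\le m\le N$, $\gamma>0$ and $0<\alpha<2/(\gamma+m)$. Let $u$ be a solution on $\Omega_m$ with an initial value $u_0\ge c\psi_0$ on $\Omega_m\cap\{|x|>R_0\}$, where $c>0$. Let $t_n\to\infty$ and $x_n\in\Omega_m$.
\begin{enumerate}
\item[(i)] If $\Lambda(t_n,x_n)\to\infty$, then $u(t_n,x_n)/V(t_n,x_n)\to1$.
\item[(ii)] The converse holds if in addition $u_0\le C\psi_0$ for $|x|>R_0$.
\item[(iii)] With $\kappa=\frac{2-\alpha(\gamma+m)}{2+\alpha m}$, we have for every $R>0$, as $t\to\infty$,
\[
\sup_{y\in\Omega_m,\ |y|\le R}\big|t^{1/\alpha}u(t,y\sqrt t)-g(y)\big|=O\big(t^{-\kappa}(\log t)^{1-\kappa}\big).
\]
\end{enumerate}
\end{theorem}

In particular $u/V\to1$, and $u$ becomes positive, throughout $|x|=o(t^b)$, where
\begin{equation}\label{b}
b=\frac{1/\alpha+m/2}{\gamma+2m}>\frac12 .
\end{equation}
Regions of this kind were determined for nonnegative solutions on $\Rd$ in \cite{H}. We do not claim that the rate in (iii) is optimal.

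Let $\tilde g$ be the extension to $\Rd$, odd in $x_1,\dots,x_m$, of the profile on $\Omega_m$. By reflection, the above results give
\begin{equation}\label{convRN}
\lim_{t\to\infty}t^{1/\alpha}u(t,y\sqrt t)=\tilde g(y)\quad\text{locally uniformly on }\Rd
\end{equation}
for antisymmetric solutions satisfying \eqref{hyp} on $\Omega_m$, which extends \cite[Theorem 1.19]{MTW}. Section~\ref{s:RN} examines whether antisymmetry is needed.

\begin{theorem}\label{whole}
\begin{enumerate}
\item[(i)] Let $m=1$ and $\alpha>0$. Let $u$ be a solution on $\Rd$ with initial value $u_0$ on $\{|x|>R_0\}$. If $\pm u_0$ satisfies \eqref{hyp} with $D=\{\pm x_1>0\}$, for both signs, then \eqref{convRN} holds.
\item[(ii)] Let $m=N\ge3$ and let $\alpha>0$ be sufficiently small. If $u\ge v$ are two distinct solutions on $\Rd$, then at most one of them satisfies \eqref{convRN}.
\end{enumerate}
\end{theorem}

In case (ii), therefore, adding an arbitrarily small positive bump to the antisymmetric initial value destroys \eqref{convRN}. We do not know what happens for $m=2$.

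Several ideas in the proofs are borrowed. Passing to the limit in $\Gamma_\lambda u$ is the method of \cite{KP}, also used in \cite{MTW}. In Section~\ref{s:lower} we trade a small error for a time shift, as Fife and McLeod \cite{FM} trade one for a translation of a front. In Section~\ref{s:rigid} we use the weight of Escobedo and Kavian \cite{EK}, divide by the positive solution as in \cite{LM}, and apply a one-sided form of the Derrick--Pohozaev dilation argument. The induction in Section~\ref{s:cones} is modelled on Federer's dimension reduction \cite{F}.

\section{Comparison and compactness properties of solutions}

This section collects the basic tools. Throughout, $\Omega$ has thick complement, and constants depend only on $N$, $\alpha$ and $\nu$. Let $P_t$ be the Dirichlet heat semigroup of $\Omega$, so that $0\le P_t\le e^{t\Delta}$. By Lemma~\ref{bdry} in the appendix,
\begin{equation}\label{Pt}
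P_t1(x)\le C\big(d_\Omega(x)/\sqrt t\big)^{\beta_0}
\end{equation}
for some $\beta_0\in(0,1)$. If $v$ is a subsolution and $u$ a supersolution of \eqref{eq}, Kato's inequality (see \cite[Appendix]{MTW}) shows that $z=(v-u)_+$ satisfies
\begin{equation}\label{kato}
z_t-\Delta z+2^{-\alpha}z^{1+\alpha}\le0
\end{equation}
in the sense of distributions. If moreover $z$ is bounded and continuous on $[s,t]\times\overline\Omega$ and vanishes on $\partial\Omega$, the maximum principle gives
\begin{equation}\label{lin}
z(t)\le P_{t-s}z(s).
\end{equation}

We first recall the Keller--Osserman bound.

\begin{lemma}\label{KO}
There is $K=K(N,\alpha)$ with the following property. Let $B=B(a,R)$ and let $z\ge0$ be continuous on $(0,\infty)\times\overline B$, satisfy \eqref{kato} in $B$, and tend to $0$ in $L^1(B)$ as $t\to0$. Then $z(t,a)\le KR^{-2/\alpha}$ for all $t>0$.
\end{lemma}

\begin{proof}
For $K$ large, $h(x)=KR^{2/\alpha}(R^2-|x-a|^2)^{-2/\alpha}$ satisfies $\Delta h\le2^{-\alpha}h^{1+\alpha}$. Hence $(z-h)_+$ is subcaloric. It is compactly supported in $B$, locally uniformly in $t>0$, so its integral is nonincreasing. This integral tends to $0$ as $t\to0$, and therefore $z\le h$.
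\end{proof}

Apply the lemma to $(\pm u(t+s)-\zeta(t))_+$, which vanishes near $\Rd\setminus\Omega$, and let $R\to\infty$ and $s\to0$. We find that every solution satisfies $|u|\le\zeta$. Next let $\zeta_k(t)=(k^{-\alpha}+\alpha t)^{-1/\alpha}$ for $k>0$, and let $\overline B=\overline{B(a,R)}\subset\Omega$. Comparing with $\zeta_k$ and with the constant $k$, we obtain
\begin{align}
u(t,a)&\ge\zeta_k(t)-KR^{-2/\alpha}&&\text{if }(k-u(t))_+\to0\text{ in }L^1(B),\label{low}\\
u(t,a)&\le k+KR^{-2/\alpha}&&\text{if }(u(t)-k)_+\to0\text{ in }L^1(B).\label{up}
\end{align}

For an open set $D\subset\Omega$, let $\cL(\Omega,D)$ be the set of solutions on $\Omega$ which tend to $+\infty$ as $t\to0$, uniformly on compact subsets of $D$. By \eqref{low}, a solution $U$ belongs to $\cL(\Omega,D)$ if and only if
\begin{equation}\label{class}
U(t,x)\ge\zeta(t)-Kd_D(x)^{-2/\alpha}\qquad\text{for }t>0,\ x\in D .
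\end{equation}

\begin{lemma}\label{comp}
There is $\beta\in(0,1]$ such that every solution on $\Omega$ satisfies
\begin{equation}\label{hold}
|u(t)-u(t+s)|\le C(s/t)^\beta\zeta(t),\qquad s,t>0.
\end{equation}
Moreover, let $u_j$ be solutions on sets $\Omega_j\to\Omega$ with a common constant $\nu$. Then a subsequence converges, locally uniformly on $(0,\infty)\times\Rd$, to a solution $U$ on $\Omega$. We have $U\in\cL(\Omega,D)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $u_j\in\cL(\Omega_j,D_j)$ and $D_j\to D$;
\item[(b)] on each ball compactly contained in $D$, the $u_j$ have, for large $j$, initial values which tend uniformly to $+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge1$, \eqref{lin} and \eqref{Pt} give $|u|\le Cd_\Omega^{\beta_0}$, and interior estimates give $|u_t|+|\nabla u|\le C\min(1,d_\Omega)^{-2}$. Let $t,t'\ge1$ and $\eps=|t-t'|+|x-x'|\le1$. Using the first bound if $d_\Omega(x)\le2\eps^{1/4}$ and the second otherwise, we get $|u(t,x)-u(t',x')|\le C\eps^{\beta_0/4}$. By scaling this gives \eqref{hold}, as well as equicontinuity on $t\ge\tau$ for each $\tau>0$. The limit solves \eqref{eq} in $\Omega$ by interior regularity, and vanishes where $d_\Omega=0$ by the first bound. It satisfies \eqref{class}: in case (a) by passing to the limit in \eqref{class}, and in case (b) by \eqref{low}.
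\end{proof}

For $v_0\in L^\infty(\Omega)$, the usual fixed point argument produces a bounded solution $S(t)v_0$ with initial value $v_0$ on $\Omega$. By \eqref{lin} and dominated convergence, the comparison principle applies to these solutions. We define $V(t)$ as the increasing limit of $S(t)k$ as $k\to\infty$. On $\Omega_m$ this construction, and part (ii) below, are due to \cite[Proposition 6.3]{MTW}.

\begin{proposition}\label{max}
The function $V$ belongs to $\cL(\Omega,\Omega)$, and:
\begin{enumerate}
\item[(i)] $|u|\le V$ for every solution $u$ on $\Omega$;
\item[(ii)] $\zeta(t)P_t1\le V(t)\le\zeta(t/2)P_{t/2}1$;
\item[(iii)] $t^{1/\alpha}V(t,x)$ is nonincreasing in $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{comp}(b). If $v\le\zeta$ is a continuous subsolution vanishing on $\partial\Omega$, then $v(t+s)\le S(t)\zeta(s)\le V(t)$, and so $v\le V$. This gives (i). It also gives the lower bound in (ii), since $\zeta(t)P_t1$ is such a subsolution. The upper bound follows from \eqref{lin}. Finally, let $q(t)=V(t+\tau)/\zeta(t+\tau)\in[0,1]$. Then $v=\zeta q$ satisfies
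\[
v_t-\Delta v+v^{1+\alpha}=\zeta(t)\,(q-q^{1+\alpha})\big(\zeta(t+\tau)^\alpha-\zeta(t)^\alpha\big)\le0 .
\]
Hence $v\le V$, which is (iii).
\end{proof}

On a cone, (i) shows that $V$ is self-similar, and (iii) says that $g$ is nondecreasing along rays. The class $\cL(\Omega,D)$ also has a smallest element.

\begin{lemma}\label{min}
There is $\underline U\in\cL(\Omega,D)$ such that $\underline U\le U$ for all $U\in\cL(\Omega,D)$.
\end{lemma}

\begin{proof}
Exhaust $D$ by an increasing sequence of open sets $O_j$ compactly contained in $D$. As $k\to\infty$, the solutions $S(t)(j1_{O_j}-k1_{\Omega\setminus O_j})$ decrease to a solution $U_j$, and the $U_j$ increase to a solution $\underline U$. By \eqref{low}, $\underline U$ satisfies \eqref{class}. If $U\in\cL(\Omega,D)$ and $s$ is small, then $U(s)\ge j$ on $O_j$ and $U(s)\ge-\zeta(s)$ elsewhere. Thus $U(t+s)\ge U_j(t)$. Now let $s\to0$ and $j\to\infty$.
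\end{proof}

\section{A lower bound on solutions}\label{s:lower}

We show here that a solution can differ appreciably from $V$ only near places where it did so at an earlier time.

\begin{proposition}\label{prop}
There are $\delta\in(0,1)$ and $C$, depending only on $N,\alpha,\nu$, with the following property. Let $u$ be a solution on $\Omega$ and set
\[
E_s=\{x\in\Omega;\ V(s,x)-u(s,x)>\delta\zeta(s)\}.
\]
If $t=2^ks$ with $k\ge1$ an integer, then
\begin{equation}\label{key}
0\le\frac{V(t,x)-u(t,x)}{\zeta(t)}\le C\Big(\frac st\Big)^\beta+C\Big(\frac ts\Big)^{1/\alpha}\exp\Big(-\frac{\dist(x,E_s)^2}{8t}\Big).
\end{equation}
On $\Omega_m$ one may take $\beta=1$.
\end{proposition}

\begin{proof}
Let $\eta=2^{-2-1/\alpha}$, and suppose that $P_\sigma1(x)>\eta$. Then $d_\Omega(x)\ge c\sqrt\sigma$ by \eqref{Pt}, so that $P_{3\sigma}1(x)\ge c'>0$ by comparison with a ball. By Proposition~\ref{max}(ii), $V(T,x)\ge3^{-1/\alpha}c'\zeta(\sigma)$ for $T\in[2\sigma,3\sigma]$. By Proposition~\ref{max}(iii), $V(T+h)\le(1+h/T)^{-1/\alpha}V(T)$. We may therefore fix $\delta\in(0,1)$ such that
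\begin{equation}\label{gain}
V(T,x)-V(T+h,x)\ge2\delta\,\frac h\sigma\,\zeta(\sigma)
\end{equation}
whenever $P_\sigma1(x)>\eta$, $2\sigma\le T\le3\sigma$ and $0\le h\le\sigma$.

Put $s_k=2^ks$ and $\tau_k=(1-2^{-k})s$. We claim that for all $k\ge0$,
\begin{equation}\label{ind}
V(s_k+\tau_k)-u(s_k)\le\delta4^{-k}\zeta(s_k)+2\zeta(s)P_{s_k-s}1_{E_s}.
\end{equation}
For $k=0$ this is the definition of $E_s$, since $V-u\le2\zeta$. If it holds for $k$, then \eqref{lin} gives
\[
V(s_{k+1}+\tau_k)-u(s_{k+1})\le\delta4^{-k}\zeta(s_k)P_{s_k}1+2\zeta(s)P_{s_{k+1}-s}1_{E_s}.
\]
Where $P_{s_k}1\le\eta$, the first term on the right is at most $\delta4^{-k-1}\zeta(s_{k+1})$, and replacing $\tau_k$ by $\tau_{k+1}$ only decreases the left side. Where $P_{s_k}1>\eta$, use \eqref{gain} with $\sigma=s_k$, $T=s_{k+1}+\tau_k$ and $h=\tau_{k+1}-\tau_k=4^{-k}s_k/2$. The same replacement then decreases the left side by at least $\delta4^{-k}\zeta(s_k)$, which absorbs the first term. This proves \eqref{ind}.

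Now \eqref{key} follows from \eqref{ind}, from \eqref{hold} applied to $V$, and from
\[
e^{(t-s)\Delta}1_E(x)\le2^{N/2}\exp\big(-\dist(x,E)^2/8t\big).
\]
On $\Omega_m$ the odd extension of $V$ is a solution on $\Rd$, so interior estimates give \eqref{hold} with $\beta=1$.
\end{proof}

\begin{corollary}\label{chain}
There are $\theta\in(0,1)$ and $A>0$ such that for every $x_0\in E_1$ there exist $a\in\overline\Omega$ and points $x_i\in E_{\theta^i}$, $i\ge1$, with $|x_i-a|\le A\theta^{i/2}$ for all $i\ge0$.
\end{corollary}

\begin{proof}
Fix $\theta=2^{-k}$ with $C\theta^\beta\le\delta/2$. If $x\in E_t$, then \eqref{key} with $s=\theta t$ forces $\dist(x,E_{\theta t})<A_0\sqrt t$ for a constant $A_0$. We can thus choose successively $x_{i+1}\in E_{\theta^{i+1}}$ with $|x_{i+1}-x_i|\le A_0\theta^{i/2}$. Let $a$ be the limit of this Cauchy sequence.
\end{proof}

\section{Rigidity of the self-similar profile}\label{s:rigid}

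Profiles of self-similar solutions satisfy
\begin{equation}\label{prof}
\Delta w+\tfrac12y\cdot\nabla w+\tfrac1\alpha w-|w|^\alpha w=0 .
\end{equation}
The object of this section is to show that no other profile is close to $g$ at infinity. No regularity of the cone is used.

\begin{proposition}\label{rigid}
Let $\Omega\subset\R^n$ be an open cone. Let $g,w\in C(\R^n)\cap C^2(\Omega)$ vanish outside $\Omega$ and solve \eqref{prof} in $\Omega$. Suppose that $0<g\le\alpha^{-1/\alpha}$ in $\Omega$, that $g$ is nondecreasing along rays, and that
\[
|w|\le g,\qquad g-w\le Ce^{-|y|^2/5}.
\]
If $n=1$, suppose also that $\Omega$ is a half-line, or that $\Omega=\R$ and $g,w$ are even. Then $w=g$.
\end{proposition}

\begin{proof}
Set $\phi=w/g\in[-1,1]$ and $\rho=g^2e^{|y|^2/4}$, and let $\|\cdot\|$ be the norm of $L^2(\Omega,\rho\,dy)$. The two equations give
\begin{equation}\label{AC}
\operatorname{div}(\rho\nabla\phi)=\rho g^\alpha W'(\phi),\qquad W(\phi)=\frac{|\phi|^{\alpha+2}-1}{\alpha+2}+\frac{1-\phi^2}2 .
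\end{equation}
Here $W>0$ on $(-1,1)$, $W(\pm1)=0$ and $W''\ge-1$. On $[-1,1]$ we have $|W'|\le C(1-\phi)$ and $W\le C(1-\phi)^2$. Since $2/5>1/4$, we also have $\|(1+|y|)(1-\phi)\|<\infty$.

\textbf{Finite energy:} Let $\eta$ be Lipschitz with compact support in $\R^n$. Testing the equation for $g$ with $(g-\eps)_+\eta^2$ and letting $\eps\to0$ shows that $\int_\Omega\eta^2|\nabla g|^2<\infty$. Put $\sigma_\eps=\min\{1,(g/\eps-1)_+\}$. Then $\eta\sigma_\eps$ has compact support in $\Omega$, and
\begin{equation}\label{cut}
\|\eta\nabla\sigma_\eps\|^2\le C_\eta\int_{\{\eps<g<2\eps\}}\eta^2|\nabla g|^2\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}
Testing \eqref{AC} with $(1-\phi)\eta^2\sigma_\eps^2$ and using \eqref{cut}, we obtain
\[
\|\eta\nabla\phi\|\le C\big\|(|\eta|+|\nabla\eta|)(1-\phi)\big\|.
\]
Letting $\eta$ increase to $1+|y|$ with bounded gradient, we find $\|(1+|y|)\nabla\phi\|<\infty$. In particular
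\[
J(\phi)=\int_\Omega\rho\Big(\tfrac12|\nabla\phi|^2+g^\alpha W(\phi)\Big)<\infty .
\]

\textbf{A one-sided inequality:} Let $\psi$ be bounded and locally Lipschitz in $\Omega$, with $\|\psi\|+\|\nabla\psi\|<\infty$. Test \eqref{AC} with $\psi\eta\sigma_\eps$. Let $\eps\to0$, using \eqref{cut}, and then let $\eta\to1$ with $|\nabla\eta|\to0$. This gives $\int\rho(\nabla\phi\cdot\nabla\psi+g^\alpha W'(\phi)\psi)=0$. Since $W''\ge-1$ and $g^\alpha\le1/\alpha$, it follows that
\begin{equation}\label{semi}
J(\phi+\psi)\ge J(\phi)-\frac1{2\alpha}\|\psi\|^2 .
\end{equation}

\textbf{The case $n\ge2$:} For $h>0$ let $\phi_h(y)=\phi(e^hy)$. Both $\rho$ and $g$ are nondecreasing along rays, so a change of variables gives
\[
J(\phi_h)\le\int_\Omega\rho\Big(\tfrac12e^{(2-n)h}|\nabla\phi|^2+e^{-nh}g^\alpha W(\phi)\Big)
\le J(\phi)-(1-e^{-nh})\int_\Omega\rho g^\alpha W(\phi).
\]
For the same reason,
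\[
\|\phi_h-\phi\|\le\int_0^h\|(y\cdot\nabla\phi)(e^\tau\cdot)\|\,d\tau\le h\,\|y\cdot\nabla\phi\|.
\]
We may thus take $\psi=\phi_h-\phi$ in \eqref{semi}, and we get $(1-e^{-nh})\int\rho g^\alpha W(\phi)\le Ch^2$. Letting $h\to0$ gives $W(\phi)\equiv0$.

\textbf{The case $n=1$:} We may assume that $\Omega$ is $(0,\infty)$ or $\R$. Let $\phi_h(y)=\phi(|y|+h)$. For $r\ge h$ we have $\rho(r-h)\le e^{-hr/4}\rho(r)$. Hence $\|\phi_h-\phi\|\le h\|\phi'\|$ and
\[
J(\phi_h)\le J(\phi)-\int_\Omega(1-e^{-h|y|/4})\rho g^\alpha W(\phi).
\]
By \eqref{semi} the last integral is $O(h^2)$. Dividing by $h$ and using Fatou's lemma, we get $W(\phi)\equiv0$ again.

In both cases $\phi$ is identically $1$ or $-1$ on each ray of $\Omega$. The value $-1$ is impossible, since $g-w=2g$ would not tend to $0$ along that ray.
\end{proof}

\section{Nonlinear asymptotic behavior on cones}\label{s:cones}

We now combine the two preceding sections.

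\begin{proof}[\bf Proof of Theorem \ref{liou}]
We must show that $\cL(\Omega,D)=\{V\}$. Let $L$ be the linear subspace of all $v$ such that $\Omega+\tau v=\Omega$ and $D+\tau v=D$ for every $\tau\in\R$. We argue by induction on $n=N-\dim L$. If $n=0$, then either $\Omega$ is empty, or $\Omega=D=\Rd$ and \eqref{class} gives $U=\zeta$.

Let $n\ge1$ and $\Omega\neq\emptyset$. It suffices to prove that the minimal element $U=\underline U$ of Lemma~\ref{min} equals $V$. By minimality, $U$ inherits all the symmetries of $(\Omega,D)$. In particular it is self-similar and invariant under translations in $L$, as is $V$. Let $y\in L^\perp\cong\R^n$ be the orthogonal projection of $x$, and write $U(1,x)=w(y)$ and $V(1,x)=g(y)$. Let $E_s$ be the sets of Proposition~\ref{prop} for $U$, so that $E_s=\sqrt s\,E_1$.

\textbf{Localization:} We claim that $E_1\subset\{|y|\le A\}$. Let $x_0\in E_1$, and take $a$ and $x_i$ from Corollary~\ref{chain}. It is enough to show that $a\in L$, so suppose that $a\notin L$.

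Take $r_j$ and $(\Omega_a,D_a)$ from Definition~\ref{adm}. Since $\Omega$ is a cone, the function $d_j(x)=d_\Omega(a+r_jx)/r_j$ satisfies
\[
d_j(x+\tau a)=(1+\tau r_j)\,d_j\big(x/(1+\tau r_j)\big)
\]
for large $j$. Thus $\Omega_a$, and likewise $D_a$, is invariant under translations in $L+\R a$. By the induction hypothesis, $\cL(\Omega_a,D_a)$ has only one element. By Lemma~\ref{comp}(a), the functions
\[
U_j(t,x)=r_j^{2/\alpha}U(r_j^2t,a+r_jx),\qquad V_j(t,x)=r_j^{2/\alpha}V(r_j^2t,a+r_jx)
\]
both converge to that element, locally uniformly on $(0,\infty)\times\Rd$.

Now choose $i=i(j)$ with $t_j=\theta^i/r_j^2\in(\theta,1]$, and put $p_j=(x_i-a)/r_j$. Then $|p_j|\le A$, and $(V_j-U_j)(t_j,p_j)>\delta\zeta(1)$ because $x_i\in E_{\theta^i}$. This is a contradiction.

\textbf{Gaussian decay:} For $|y|\ge2A$ and $s=2^{-k}$, \eqref{key} with $t=1$ now gives
\[
g(y)-w(y)\le Cs^\beta+Cs^{-1/\alpha}e^{-|y|^2/32}.
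\]
Taking $s$ comparable to $e^{-\alpha|y|^2/64}$, we get $g-w\le Ce^{-c|y|^2}$ for some $c\in(0,1)$. By self-similarity, $(V-U)(c,x)\le Ce^{-|y|^2}$. Then \eqref{lin} gives
\[
g-w\le Ce^{(1-c)\Delta}e^{-|y|^2}\le Ce^{-|y|^2/5}.
\]

\textbf{Conclusion:} We apply Proposition~\ref{rigid} on the cone $\Omega\cap L^\perp$. If $n=1$, this cone is a half-line or $\R$, since $\Omega$ has thick complement. In the latter case $D\cap L^\perp=\R\setminus\{0\}$ is symmetric, so $w$ is even, and $g$ is constant. Hence $w=g$ in all cases.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The functions $\Gamma_\lambda u$ are solutions on $\Omega$. Since $0\notin D$, they have the initial value $\lambda^{2/\alpha}u_0(\lambda\,\cdot)$ on any given ball compactly contained in $D$, once $\lambda$ is large. Under \eqref{hyp}, Lemma~\ref{comp}(b) shows that every limit point as $\lambda\to\infty$ lies in $\cL(\Omega,D)=\{V\}$. Thus $\Gamma_\lambda u\to V$ locally uniformly on $(0,\infty)\times\Rd$. Evaluating at time $1$ gives \eqref{conv}.

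For (ii), let $a$ be a point of the subcone. By \eqref{up}, $\Gamma_\lambda u(t,a)\le C$ for all $t>0$ and all large $\lambda$. But \eqref{conv} would imply $\Gamma_\lambda u(t,a)\to V(t,a)$ for every $t>0$, and $V(t,a)\to\infty$ as $t\to0$.
\end{proof}

\section{Refined asymptotic behavior on sectors}\label{s:sectors}

On $\Omega_m$ we can rescale about moving points and use the explicit heat kernel. We write $X\asymp Y$ when $X/Y$ is bounded above and below by positive constants independent of $n$.

\begin{proof}[\bf Proof of Theorem \ref{sector}]
Let $r_n=\sqrt{t_n}$ and $\xi_n=x_n/r_n$. The function $u_n(t,y)=r_n^{2/\alpha}u(r_n^2t,x_n+r_ny)$ is a solution on $\Omega^n=\Omega_m-\xi_n$. Define $V_n$ from $V$ in the same way, and put $Z_n=V_n-u_n\in[0,2\zeta]$.

We may pass to subsequences, so we assume that $\xi_{n,i}\to\xi_i\in[0,\infty]$ for $i\le m$. Then
\[
\Omega^n\to\Omega^\infty=\{y;\ y_i>-\xi_i,\ 1\le i\le m\},
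\]
which is a translate of a convex cone. We also assume that $u_n\to u_\infty$ and $V_n\to V_\infty\in\cL(\Omega^\infty,\Omega^\infty)$, as in Lemma~\ref{comp}. For $y$ in a compact subset of $\Omega^\infty$ and $n$ large, we have $\xi_{n,i}+y_i\asymp\xi_{n,i}+1$ for $i\le m$, and $|\xi_n+y|\asymp|\xi_n|+1$. Hence $|x_n+r_ny|>R_0$ and
\begin{equation}\label{data}
r_n^{2/\alpha}\psi_0(x_n+r_ny)\asymp\Lambda(t_n,x_n).
\end{equation}

Let $\pi_n=\prod_{i\le m}\min(1,\xi_{n,i})$. By Proposition~\ref{max}(ii), $V_n(1,0)\asymp\pi_n$. The heat kernel of $\Omega^n$ at time $1/2$, between $0$ and $y$, is
\[
k_n(y)=(2\pi)^{-N/2}e^{-|y|^2/2}\prod_{i=1}^m\big(1-e^{-2\xi_{n,i}(\xi_{n,i}+y_i)}\big).
\]
It satisfies $k_n\le C\pi_ne^{-|y|^2/4}$ on $\Omega^n$ and $k_n\ge c\pi_n$ on $[1,2]^N$. Since $-CZ_n\le\partial_tZ_n-\Delta Z_n\le0$ for $t\ge1/2$, we have $Z_n(1,0)\asymp\int k_nZ_n(1/2)$. Therefore
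\begin{equation}\label{ratio}
c\int_{[1,2]^N}Z_n(\tfrac12,y)\,dy\le1-\frac{u(t_n,x_n)}{V(t_n,x_n)}\le C\int_{\Rd}e^{-|y|^2/4}Z_n(\tfrac12,y)\,dy .
\end{equation}

(i) If $\Lambda(t_n,x_n)\to\infty$, then $u_\infty\in\cL(\Omega^\infty,\Omega^\infty)$ by \eqref{data} and Lemma~\ref{comp}(b). Theorem~\ref{liou} gives $u_\infty=V_\infty$, so the right side of \eqref{ratio} tends to $0$.

(ii) Suppose that $\Lambda(t_n,x_n)$ is bounded along a subsequence. By \eqref{data} and \eqref{up}, $u_\infty(t,y)$ stays bounded above as $t\to0$, for each $y\in\Omega^\infty$, whereas $V_\infty(t,y)\to\infty$. By the strong maximum principle, $V_\infty-u_\infty>0$ in $\Omega^\infty$ at time $1/2$. So the left side of \eqref{ratio} has a positive limit.

(iii) By (i), there is $M$ such that $\Lambda(s,x)\le M$ whenever $s$ is large and $x\in E_s$. Since $\Lambda(s,x)\ge s^{1/\alpha+m/2}(|x|+\sqrt s)^{-\gamma-2m}$, it follows that $E_s\subset\{|x|\ge cs^b\}$ for large $s$, with $b$ as in \eqref{b}. Given a large $t$, choose $s=2^{-k}t$ such that
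\[
1\le\frac{s^b}{A_1\sqrt{t\log t}}\le2^b .
\]
For $|x|\le R\sqrt t$ we then have $\dist(x,E_s)\ge\frac c2A_1\sqrt{t\log t}$. If the constant $A_1$ is large enough, the last term of \eqref{key} is $O(1/t)$. As $\beta=1$, the other term is $O(t^{-1}(t\log t)^{1/(2b)})$. This is the stated bound, because $\kappa=1-1/(2b)$.
\end{proof}

\section{Case of $\Rd$}\label{s:RN}

We turn to solutions on the whole space which need not be antisymmetric. The first part of Theorem~\ref{whole} is proved by sliding, and the second by showing that $\tilde g$ is linearly unstable.

\begin{proof}[\bf Proof of Theorem \ref{whole}(i)]
Let $\mathcal M$ be the set of solutions $U$ on $\Rd$ such that $\pm U\in\cL(\Rd,\{\pm x_1>0\})$ for both signs. It contains $t^{-1/\alpha}\tilde g(x/\sqrt t)$ and, by Lemma~\ref{comp}(b), all limit points of $\Gamma_\lambda u$. It suffices to show that $\mathcal M$ has only one element.

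Let $U\in\mathcal M$ and let $B$ be a ball compactly contained in $\{x_1>0\}$. By \eqref{class}, the subcaloric functions $(\zeta_k-U)_+$ are bounded on $B$ by a constant $C_B$ independent of $k$. They vanish on $B$ for small $t$, so they are at most $C_B(1-e^{t\Delta_B}1)$, where $\Delta_B$ is the Dirichlet Laplacian of $B$. Letting $k\to\infty$, we see that $\zeta-U\to0$ pointwise in $\{x_1>0\}$ as $t\to0$. Similarly $\zeta+U\to0$ in $\{x_1<0\}$.

For $U,U'\in\mathcal M$ and $\eps>0$, put $z(t,x)=(U'(t,x)-U(t,x+\eps e_1))_+$. Then
\[
z\le\zeta(t)-U(t,x+\eps e_1)\ \text{ if }x_1\ge-\eps/2,\qquad z\le\zeta(t)+U'(t,x)\ \text{ if }x_1\le-\eps/2 .
\]
Thus $z\le K(\eps/2)^{-2/\alpha}$, and $z\to0$ pointwise as $t\to0$. By \eqref{lin}, $z\equiv0$. Letting $\eps\to0$ gives $U'\le U$, and we conclude by exchanging $U$ and $U'$.
\end{proof}

\begin{lemma}\label{unst}
Let $m=N\ge3$. If $\alpha$ is sufficiently small, there is $\psi\in C^1_c(\Rd)$ such that
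\[
Q(\psi)=\int_{\Rd}\Big(-|\nabla\psi|^2+\big(\tfrac1\alpha-(1+\alpha)|\tilde g|^\alpha\big)\psi^2\Big)e^{|y|^2/4}dy>0 .
\]
\end{lemma}

\begin{proof}
Let $G$ be $\alpha^{1/\alpha}$ times the odd profile in dimension one. Then
\[
G''+\tfrac12yG'+\tfrac1\alpha(1-|G|^\alpha)G=0,
\]
and by Proposition~\ref{max}, $G'\ge0$ and $\erf(y/2)\le G\le1$ for $y>0$. Since $\sum(1-a_i)\ge1-\prod a_i$ for $a_i\in[0,1]$, the function $\zeta(t)\prod G(x_i/\sqrt t)$ is a supersolution on $\Omega_m$. It is nonnegative and tends to $+\infty$ as $t\to0$, so it dominates $S(t)k$ for every $k$, and hence $V$. Thus
\begin{equation}\label{prod}
\alpha|\tilde g(y)|^\alpha\le\prod_{i=1}^m|G(y_i)|^\alpha .
\end{equation}

For $y>0$ we have $1-G^\alpha\le\alpha\log(1/G)$, and so $0\le\frac1\alpha(1-G^\alpha)G\le1-G\le e^{-y^2/4}$. Therefore $-1\le(e^{y^2/4}G')'\le0$. Since $G'(0)\ge\pi^{-1/2}>1/2$, it follows that
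\[
e^{y^2/4}G'\le G'(0)\ \text{ on }\R,\qquad e^{y^2/4}G'\ge\tfrac12G'(0)\ \text{ for }|y|\le\tfrac14 .
\]
The equation also gives $G''=O((1+|y|)e^{-y^2/4})$. Let $\chi$ be the positive multiple of $G'$ with $\int\chi^2e^{y^2/4}=1$. By the last two bounds, $\chi\le Ce^{-y^2/4}$ with an absolute constant $C$. Hence
\[
q:=\int_\R(1-|G|^\alpha)\chi^2e^{y^2/4}\le C\alpha\int_\R\log\frac1{\erf(|y|/2)}\,e^{-y^2/4}dy\le C\alpha .
\]
Differentiating the equation for $G$ and testing with $\chi e^{y^2/4}$, we get
\[
\int_\R\chi'^2e^{y^2/4}=\frac12+\frac{1-(1+\alpha)(1-q)}\alpha .
\]
Take $\psi=\prod\chi(y_i)$. Using \eqref{prod} and $(1-q)^m\le1-mq+\binom m2q^2$, we obtain
\begin{align*}
Q(\psi)&\ge-\frac m2-m\,\frac{1-(1+\alpha)(1-q)}\alpha+\frac{1-(1+\alpha)(1-q)^m}\alpha\\
&\ge\frac m2-1-(1+\alpha)\binom m2\frac{q^2}\alpha .
\end{align*}
This is positive for small $\alpha$. It remains to cut $\psi$ off at infinity.
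\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{whole}(ii)]
Suppose that both $u$ and $v$ satisfy \eqref{convRN}. The function $Z(s,y)=e^{s/\alpha}(u-v)(e^s,e^{s/2}y)$ is bounded, and is positive for large $s$ by the strong maximum principle. It solves
\[
Z_s=\Delta Z+\tfrac12y\cdot\nabla Z+c(s,y)Z,
\]
where $c\to\frac1\alpha-(1+\alpha)|\tilde g|^\alpha$ locally uniformly as $s\to\infty$. With $\psi$ from Lemma~\ref{unst},
\begin{align*}
\frac d{ds}\int\psi^2\log Z\;e^{|y|^2/4}
&=\int\Big(\psi^2|\nabla\log Z|^2-2\psi\nabla\psi\cdot\nabla\log Z+c\psi^2\Big)e^{|y|^2/4}\\
&\ge\int\big(-|\nabla\psi|^2+c\psi^2\big)e^{|y|^2/4}.
\end{align*}
The last integral tends to $Q(\psi)>0$. Hence $\int\psi^2\log Z\,e^{|y|^2/4}\to+\infty$, which is impossible since $Z$ is bounded.
\end{proof}

\section{Appendix}

We include a proof of the classical boundary estimate \eqref{Pt}, and verify the examples given in the introduction.

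\begin{lemma}\label{bdry}
If $\Omega$ has thick complement, then \eqref{Pt} holds with $C$ and $\beta_0$ depending only on $N$ and $\nu$.
\end{lemma}

\begin{proof}
By exhaustion, it suffices to bound $h(t)=e^{t\Delta_O}1$, extended by zero, where $O$ is a smooth open set compactly contained in $\Omega$. This function is subcaloric on $\Rd$. Fix $t>0$ and $a\in\partial\Omega$. For $r<\sqrt t$, let $M(r)\le1$ be the supremum of $h$ on $[t-r^2,t]\times\overline{B(a,r)}$.

If $2r<\sqrt t$, then $M(2r)-h$ is nonnegative and supercaloric on $[t-2r^2,t]\times B(a,2r)$, and equals $M(2r)$ outside $\Omega$. The Dirichlet heat kernel of $B(a,2r)$ is at least $cr^{-N}$ between points of $\overline{B(a,r)}$, at times in $[r^2,2r^2]$. Therefore $M(r)\le(1-c'\nu)M(2r)$. Iteration gives $M(r)\le C(r/\sqrt t)^{\beta_0}$.
\end{proof}

\begin{lemma}
Let $\Omega$ be an open convex cone, or the cone over a $C^1$ domain of the sphere with nonempty boundary. Let $F$ be a finite union of proper linear subspaces. Then $(\Omega,\Omega\setminus F)$ is admissible.
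\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of all these pairs. A convex set has thick complement, with $\nu=1/2$. For a $C^1$ cone, we may assume by scaling that $a=0$ or $|a|=1$. If $|a|=1$, the required bound holds for $r\le r_0$ by compactness of the cross-section, and hence also for $r_0\le r\le2$. If $r\ge2$ or $a=0$, then $B(a,r)$ contains $B(0,r/2)$, a fixed proportion of which lies outside $\Omega$.

Let $a\in\overline\Omega$ and let $r\downarrow0$. If $\Omega$ is convex, $(\Omega-a)/r$ increases to an open convex cone. If $\Omega$ is a $C^1$ cone, $(\Omega-a)/r$ converges to $\Rd$, to a half-space, or, when $a=0$, to $\Omega$. The sets $(F-a)/r$ converge to the union of those subspaces which contain $a$. Since $d_{\Omega\setminus F}=\min(d_\Omega,\dist(\cdot,F))$, the rescaled pairs converge to a member of $\mathcal F$.
\end{proof}

\end{document}
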